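\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\ch}{ch}
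\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\pardeg}{par\,deg}

\begin{document}

\title[Twisted KE currents and parabolic stability]
{Twisted K\"ahler--Einstein currents and parabolic stability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32Q20, 32U40; Secondary 14J60, 32W20}

\begin{abstract}
Let $\omega$ be a K\"ahler current with bounded potential on a compact K\"ahler manifold $X$, with $\Ric(\omega)=\lambda\omega+T$ for an arbitrary closed positive $(1,1)$-current $T$. We attach a parabolic degree to $T$ and prove that $TX$ is polystable, that the Tian extension is polystable if $\lambda>0$, and that Simpson's Higgs bundle is stable if $\lambda<0$. We also prove a Miyaoka--Yau inequality for $(X,T)$, with a curvature remainder, in which the diffuse part of $T$ enters through its conormal lifts. This extends theorems of de Borbon, who treated cone metrics along a simple normal crossing divisor. The positivity of $T$ cannot be dropped.
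\end{abstract}

\maketitle

\section{Introduction}

A K\"ahler--Einstein metric on a compact manifold makes the tangent bundle polystable. According to the sign of the Einstein constant, it does the same for Tian's extension \cite{Ti92} or Simpson's Higgs bundle \cite{Si}, and it implies the Miyaoka--Yau inequality. De Borbon \cite{dB} proved parabolic versions of these statements for metrics with cone singularities along a simple normal crossing divisor. We show that the divisor can be replaced by any closed positive $(1,1)$-current.

Let $(X,\omega_0)$ be a compact connected K\"ahler manifold of dimension $n$, and let $\Omega=[\omega_0]$. Degrees are taken against $\Omega^{n-1}$. We put $dd^c=\frac{\mathrm i}{2\pi}\partial\bar\partial$ and normalize Ricci forms to represent $c_1(X)$. Fix $\lambda\in\mathbb R$ and a closed positive current
\[
T=\alpha+dd^c\psi,\qquad \alpha:=\Ric(\omega_0)-\lambda\omega_0 .
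\]
A \emph{$T$-twisted K\"ahler--Einstein current} is a positive current $\omega=\omega_0+dd^c\varphi$, with $\varphi$ bounded, such that for a suitable additive normalization of $\psi$
\begin{equation}\label{eq:KE}
\omega^n=e^{-\lambda\varphi-\psi}\omega_0^n,\qquad\text{that is,}\qquad \Ric(\omega)=\lambda\omega+T .
\end{equation}
Since $T$ is arbitrary, the only condition on $\omega$ is the inequality of currents $\Ric(\omega)\ge\lambda\omega$. The support of $T$ may be all of $X$, and $\omega$ need not be smooth anywhere. The cone metrics of \cite{dB} satisfy \eqref{eq:KE} with $T=\sum(1-\beta_i)[D_i]$, by \cite[\S2.4]{dB}.

The parabolic degree of a subsheaf $\cV\subset TX$ will be its degree minus the least degree of a closed positive current that dominates $T$ in the directions of $\cV$. For a normal crossing divisor this is the usual parabolic degree (Lemma~\ref{lem:snc}). We prove the following.

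\begin{theoremA}
If $\Omega$ contains a $T$-twisted K\"ahler--Einstein current $\omega$, then $TX$ is $T$-polystable in the sense of Definition~\ref{def:stable}. The stable summands can be chosen so that $\omega$ is locally a product along them.
\end{theoremA}

\begin{theoremB}
Let $\omega$ be as in Theorem~A, with $\lambda>0$. Then the extension $0\to\cO_X\to E\to TX\to0$ whose class is a non-zero multiple of $\Omega$ is $T$-polystable.
\end{theoremB}

\begin{theoremC}
Let $\omega$ be as in Theorem~A, with $\lambda<0$. Then $\cO_X\oplus TX$, with its tautological Higgs field, is $T$-stable as a Higgs bundle.
\end{theoremC}

Write the Siu decomposition as $T=\sum_{i\ge1}w_i[D_i]+R$. Here the $D_i$ are at most countably many prime divisors, with arbitrary singularities and intersections, and $R$ has no mass on proper analytic subsets. In Definition~\ref{def:lift} we attach to $R$ a number $N(R)\in(-\infty,+\infty]$, the degree of its normal bundle. Set $c_1(X,T):=c_1(X)-[T]$ and
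\begin{equation}\label{eq:c2}
c_2(X,T)\cdot\Omega^{n-2}:=\Bigl(\tfrac12c_1(X,T)^2-\ch_2(X)\Bigr)\cdot\Omega^{n-2}
+\sum_i\Bigl(w_i-\frac{w_i^2}2\Bigr)D_i^2\cdot\Omega^{n-2}+N(R).
\end{equation}
For a simple normal crossing divisor this is Tian's number \cite{Ti96}, by \cite[Proposition~7.2]{dB}. Let $\Theta^\circ(\omega)$ be the curvature of $\omega$ minus the tensor of constant holomorphic sectional curvature with Einstein constant $\lambda$.

\begin{theoremD}
Let $n\ge2$ and let $\omega$ be as in Theorem~A. Then
\begin{equation}\label{eq:MY}
\bigl(2(n+1)c_2(X,T)-n\,c_1(X,T)^2\bigr)\cdot\Omega^{n-2}
\ \ge\ \frac{n+1}{n(n-1)}\int_{X\setminus\supp T}|\Theta^\circ(\omega)|^2\,\omega^n .
\end{equation}
In particular the left side is nonnegative. If it vanishes, then $\omega$ has constant holomorphic sectional curvature off $\supp T$.
\end{theoremD}

Equality occurs for some diffuse currents, and the coefficient of $N(R)$ cannot be lowered. For each $w<0$, the analogues of Theorems~A and~D for bounded solutions with $T=w[D]$ are false; see Section~\ref{sec:ex}. Theorem~D has two limitations. It is empty when \eqref{eq:c2} is infinite, and we do not claim that its divisorial term is optimal when the divisor has worse than simple normal crossings.

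\subsection*{Previous work}
The closest result is \cite{dB}, where $T$ is a finite simple normal crossing divisor. The proofs there use a model for $\omega$ near the divisor and the parabolic Bogomolov--Gieseker inequality of Jiang--Li \cite{JL}. We use neither. Tangent sheaves of singular varieties and of pairs with rational coefficients are treated in \cite{Gu,GT,Li,DGP,Da}. Our $X$ is smooth, but like those papers we follow Enoki's method \cite{En} of applying Chern--Weil theory to approximate solutions. Song--Wang \cite{SW} prove a Chern--Weil formula for a smooth divisor. For singular curves on projective surfaces there are finer inequalities of Langer \cite{La} and Miyaoka \cite{Mi}. In all these works the boundary is a finite divisor.

The variational theory of \eqref{eq:KE} is developed in \cite{BBEGZ,BBJ}. Our regularization uses a kernel on the blow-up of the diagonal, as in Dinh--Sibony \cite{DS}, with errors measured by Lelong numbers, as in Demailly \cite{De92}. Approximation by lowering the Einstein constant appears in \cite{CDS}, and lower bounds for singular metrics through the Chern--Lu inequality in \cite{CC}. The barrier in Lemma~\ref{lem:u} is a regularized cone potential, as in \cite{CGP}. Lifts of currents to the projectivized tangent bundle of a surface were used by McQuillan \cite{McQ}.

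\subsection*{Outline}
Section~\ref{sec:bg} contains the definitions, and Section~\ref{sec:approx} approximates $T$ and $\omega$ by smooth forms. Section~\ref{sec:crit} proves a polystability criterion, from which Theorems~A--C follow in Sections~\ref{sec:A}--\ref{sec:C}. In Section~\ref{sec:D} we subtract from the curvature of the approximating metrics a positive tensor built from the conormal directions of $T$, and deduce Theorem~D. Section~\ref{sec:ex} gives examples.

\section{Background}\label{sec:bg}

We rescale so that $\Omega^n=1$. Real $(1,1)$-forms $A$ are identified with Hermitian forms, and $A(v)$ means $A(v,\bar v)$. Lelong numbers are denoted by $\nu$. Standard facts on positive currents are taken from \cite{De}. By \eqref{eq:KE}, $e^{-\psi}$ is integrable. Hence every $w_i<1$, and $e^{-\psi}\in L^{q_0}$ for some $q_0>1$ by the openness theorem \cite{Be}.

\subsection{The parabolic degree of a current}
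Let $E$ be a holomorphic vector bundle with a surjection $p:E\to TX$, and let $\cV\subset E$ be a saturated subsheaf. Write $S\ge_\cV T$ if the measure $(S-T)(pv)$ is nonnegative for every local holomorphic section $v$ of $\cV$. Put
\begin{gather*}
\delta(\cV):=\inf\{\deg S: S\text{ closed positive},\ S\ge_\cV T\},\\
\pardeg\cV:=\deg\cV-\delta(\cV),\qquad \mu(\cV):=\pardeg\cV/\rk\cV .
\end{gather*}
Note that $\delta(E)=\deg T$. A holomorphic decomposition $E=\bigoplus E_a$ \emph{splits $T$} if $T=\sum T_a$, where $T_a$ is closed, positive, and zero on $pE_b$ for $b\ne a$.

\begin{definition}\label{def:stable}
$E$ is \emph{$T$-semistable} if $\mu(\cV)\le\mu(E)$ for all saturated $\cV\neq0$. It is \emph{$T$-polystable} if it also has a decomposition $\bigoplus E_a$ splitting $T$ such that $\mu(E_a)=\mu(E)$, and $\mu(\cV)<\mu(E)$ for all saturated $\cV\subset E_a$ with $0<\rk\cV<\rk E_a$. A Higgs bundle is \emph{$T$-stable} if $\mu(\cV)<\mu(E)$ for all Higgs-invariant saturated $\cV\ne0,E$.
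\end{definition}

\begin{lemma}\label{lem:snc}
If $T=\sum w_i[D_i]$ has simple normal crossings, these are the usual notions for the parabolic structure with flags $p^{-1}(TD_i)\subset E|_{D_i}$ and weights $w_i$.
\end{lemma}

\begin{proof}
Let $S_0$ be the sum of the $w_i[D_i]$ for which $p\cV$ is not tangent to $D_i$. Then $S_0\ge_\cV T$. If $S\ge_\cV T$, then $\mathbf 1_{D_i}S=c_i[D_i]$ by the support theorem, and $c_i\ge w_i$ for these $i$. So $\delta(\cV)=\deg S_0$, the usual weight term. A decomposition splits $T$ exactly when, along each $D_i$, all summands but one lie in $p^{-1}(TD_i)$. This says that it splits the flags.
\end{proof}

\subsection{Curvature}
Let $\Theta(h)$ be $\frac{\mathrm i}{2\pi}$ times the Chern curvature of $h$. For a K\"ahler form $\omega'$ we have $(\tr_{\omega'}A)\,\omega'^n=nA\wedge\omega'^{n-1}$ and $\tr_{\omega'}\Theta(\omega')=\omega'^{-1}\Ric(\omega')$. We write $\Delta=\tr_{\omega'}dd^c$. A holomorphic map $j:E\to\cG$ of Hermitian bundles satisfies the Chern--Lu inequality
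\begin{equation}\label{eq:CL}
dd^c\log|j|^2\ge|j|^{-2}\bigl(\tr(j^*j\,\Theta_E)-\tr(jj^*\,\Theta_\cG)\bigr)\qquad\text{where }j\ne0 .
\end{equation}
Let $\cV\subset(E,h)$ be saturated. It is a subbundle off an analytic set $\Sing\cV$ of codimension at least two. If $\pi$ is the orthogonal projection onto $\cV$, then \cite[Lemma~3.2]{Si}
\begin{equation}\label{eq:CW}
n\deg\cV=\int_X\Bigl(\tr\bigl(\pi\tr_{\omega'}\Theta(h)\bigr)-\tfrac1{2\pi}|\bar\partial\pi|^2\Bigr)\omega'^n .
\end{equation}

\subsection{Conormal lifts}
Let $n\geq2$, and let $\varpi:P\to X$ be the bundle of hyperplanes $H\subset T_yX$. Let $\cN$ be the line bundle on $P$ with fibres $T_yX/H$, with the metric induced by $\omega_0$. Pullbacks are often omitted from the notation.

\begin{definition}\label{def:lift}
A \emph{conormal lift} of $R$ is a closed positive current $\widehat R$ of bidimension $(n-1,n-1)$ on $P$ such that $\varpi_*\widehat R=R$ and, for every continuous $(n-1,n-1)$-form $\Phi$ on $X$,
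\begin{equation}\label{eq:conormal}
\widehat R\wedge\Phi=\frac{\Phi|_H}{\omega_0^{n-1}|_H}\,\widehat\sigma,\qquad\text{where }\widehat\sigma:=\widehat R\wedge\omega_0^{n-1}.
\end{equation}
Put $N(\widehat R):=\int_Pc_1(\cN)\wedge\omega_0^{n-2}\wedge\widehat R$. The number $N(R)$ is the infimum of $N(\widehat R)$ over all conormal lifts, and is $+\infty$ if there is none.
\end{definition}

The model is a smooth divisor $D$, which lifts by $y\mapsto T_yD$ with $N(\widehat D)=D^2\cdot\Omega^{n-2}$. Averages of smooth divisors in a fixed class have conormal lifts. So do currents directed by a regular foliation of codimension one, and weak limits of currents whose lifts have bounded mass.

The class $c_1(\cN)+C\Omega$ is K\"ahler on $P$ for large $C$. Hence
\begin{equation}\label{eq:Nlower}
N(\widehat R)\ge-C\deg R ,
\end{equation}
and $N(0)=0$. Similarly $D^2\cdot\Omega^{n-2}\ge-C\deg D$ for every prime divisor $D=\{s=0\}$, by \eqref{eq:CL} for $ds:TX|_D\to\cO(D)|_D$ on a resolution of $D$. So \eqref{eq:c2} is well defined in $(-\infty,+\infty]$.

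\section{Smooth approximation}\label{sec:approx}

Fix a smooth convex function $f_1$ that is constant on $(-\infty,-2]$ and equals $t$ on $[-1,\infty)$. For a large integer $L$ put $f(t):=Lf_1(t/L)$. Then $f$ decreases to $t$ as $L\to\infty$. Moreover $f''=O(L^{-1})$ and $f'''=O(L^{-2})$, and both are supported in $[-2L,-L]$.

Given a divisor $Z=\{s=0\}$ and a metric on $\cO(Z)$ with curvature $\theta$ and $|s|\le1$, we always write
\begin{equation}\label{eq:tau}
t:=\log|s|^2,\qquad \tau:=f''(t)\,dt\wedge d^ct,\qquad\text{so that}\qquad dd^cf(t)=\tau-f'(t)\theta .
\end{equation}
Constants never depend on $L$. Borel functions $g_L\ge0$ are \emph{negligible off $W$} if they are uniformly bounded and, for every $\eta>0$, each point outside $W$ has a neighbourhood on which $g_L\le\eta$ for large $L$.

\subsection{Regularization of currents}
Let $Y$ be the blow-up of $X\times X$ along the diagonal, with exceptional divisor $Z$. The projections $x,y:Y\to X$ are submersions. Put $r:=\operatorname{dist}(x,y)\asymp e^{t/2}$. Fix a K\"ahler form $\gamma$ on $Y$ such that $\gamma^{n-1}$ has integral one on the fibres of $Z\to X$. In local coordinates $(z,y)$ with $z=x-y$,
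\begin{equation}\label{eq:gamma}
\gamma\asymp dd^c\bigl(\log|z|^2+|z|^2+|y|^2\bigr).
\end{equation}
Since $(dd^c\log|z|^2)^n=0$ off $Z$, all powers of $\gamma$ have coefficients $O(r^{2-2n})$ on $X\times X$.

Put $K:=\tau\wedge\gamma^{n-1}$. For a closed positive $(1,1)$-current $S$, with trace measure $\sigma_S=S\wedge\omega_0^{n-1}$, define
\[
S_L^+:=x_*(K\wedge y^*S),\qquad e^S_L(x):=\int_Xf''(t)\,r^{2-2n}\,d\sigma_S(y).
\]
The form $S_L^+$ is smooth and semipositive, but in general not closed. Let $A$ be a semipositive form at $y$ with $\tr_{\omega_0}A=n$. Write the part of $K\wedge A$ of top degree in $y$ as $Q_{x,y}(A)\wedge\omega_0^n(y)$. Then $Q_{x,y}(A)$ is a semipositive form at $x$. If $A_S$ is the density of $S$ with respect to $\sigma_S$, we have
\begin{equation}\label{eq:Splus}
S_L^+(x)=\int_XQ_{x,y}(A_S(y))\,d\sigma_S(y).
\end{equation}

\begin{lemma}\label{lem:kernel}
In a coordinate chart there is a function $m(x,y)\asymp f''(t)r^{-2n}$ with the following property. If $v\in T_xX$ and $\tilde v\in T_yX$ satisfy $|\tilde v-v|=O(r|v|)$, then
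\[
|Q_{x,y}(A)(v)-mA(\tilde v)|\le Cm\bigl(r|v|\,A(\tilde v)^{1/2}+r^2|v|^2\bigr).
\]
\end{lemma}

\begin{proof}
Since $A(\tilde v)^{1/2}=A(v)^{1/2}+O(r|v|)$, we may take $\tilde v=v$. Expand $K$ in $dz,d\bar z,dy,d\bar y$. By \eqref{eq:gamma}, a monomial with $k$ factors among the $dy,d\bar y$ has coefficient $O(f''r^{k-2n})$. For $k=0$ the coefficient is comparable to $f''r^{-2n}$.

To evaluate $Q_{x,y}(A)(v)$, substitute $dy=v\,d\zeta-dz$ in $K\wedge A$. The term $k=0$ gives $mA(v)$. A term with $k=1$ contains all the $dz_i$ or all the $d\bar z_i$, so one slot of $A$ is evaluated on $v$. It contributes $O(mr|v|A(v)^{1/2})$. The other terms contribute $O(mr^2|v|^2)$.
\end{proof}

\begin{lemma}\label{lem:reg}
Let $S=\alpha_S+dd^cu$ be closed and positive, with $\alpha_S$ smooth. There are smooth functions $u_L\ge u$ such that, with $S_L:=\alpha_S+dd^cu_L$:
\begin{enumerate}
\item[(i)] $u_L\to u$ and $S_L-S_L^+\to0$ in $L^q$ for all $q<\infty$, and $u_L\to u$ smoothly off $\supp S$;
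\item[(ii)] $\pm(S_L-S_L^+)\le B_L:=C\omega_0+dd^cb_L$, where the $b_L$ are smooth and uniformly bounded, and $B_L$ converges in $L^1$;
\item[(iii)] $e_L^S$ and $\max(-u_L/L,0)$ are negligible off $\{\nu(S,\cdot)>0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functions $v_L:=u+x_*\bigl((f(t)-t)\gamma^{n-1}\wedge y^*S\bigr)$ decrease to $u$ almost everywhere. We have $dd^ct=[Z]-\theta$ and $x_*([Z]\wedge\gamma^{n-1}\wedge y^*S)=S$. Therefore
\[
\alpha_S+dd^cv_L=S_L^++G_L,\qquad G_L:=x_*\bigl((1-f')\,\theta\wedge\gamma^{n-1}\wedge y^*S\bigr).
\]
The current $B:=x_*(\gamma^n\wedge y^*S)$ is closed and positive, and $\pm G_L\le CB$. The coefficients of $B$ are bounded by $C\int r^{2-2n}d\sigma_S$, which is at most $C(1+|u|)$ by the Riesz decomposition. So $B\in L^q$ for all $q<\infty$, and $G_L\to0$ in $L^q$ by dominated convergence. In particular $v_L$ and the potentials of $B$ are $C^1$.

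Now mollify these functions in charts and glue with a partition of unity. On $C^1$ functions this operation commutes with $dd^c$ up to an error that tends to zero uniformly with the mollification scale. Take the scale small enough in terms of $L$, and add $1/L$ to the mollification of $v_L$. This gives $u_L$ and $b_L$ satisfying (i) and (ii), with $0\le u_L-v_L\le2/L$.

For (iii), fix $x_0$ and $a>\nu(S,x_0)$. The support of $f''$ covers $O(L)$ dyadic ranges of $r$, all with $r\le Ce^{-L/2}$. By monotonicity of Lelong ratios, $e^S_L\le Ca$ near $x_0$ for large $L$. Next, integration by parts on the fibre $Y_x$ gives, for almost every $x$,
\[
v_L(x)=\int_{Y_x}u(y)\,\bigl(K+(1-f')\theta\wedge\gamma^{n-1}\bigr)+O(1)=\int_{Y_x}u(y)\,K+O(1).
\]
The second equality follows from H\"older's inequality. The measure $K|_{Y_x}$ is supported near $x$, has mass $1+o(1)$, and has density at most $e^{CL}$. By Skoda's theorem $e^{-u/a}$ is integrable near $x_0$. Jensen's inequality gives $-v_L\le CaL+C_a$ near $x_0$. As $X$ is compact, (iii) follows.
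\end{proof}

\subsection{Approximating metrics}
Write $\MA(u)=(\omega_0+dd^cu)^n$. Let $\mathsf E$ be the Monge--Amp\`ere energy and $\mathcal E^1$ the space of potentials of finite energy. We use the following facts.
\begin{enumerate}
\item[(F1)] If $u\in\mathcal E^1$ and $\MA(u)$ has density in $L^q$, $q>1$, then $u$ is continuous. Convergence of the densities in $L^q$ implies uniform convergence of $u-\sup u$ (Ko\l odziej; see \cite[Ch.~12]{GZ}). Bounded solutions of $\MA(u)=e^{-\lambda'u-\chi}\omega_0^n$ with $\chi$ smooth are smooth \cite{ST}.
\item[(F2)] Let $\lambda'>0$ and let $\chi$ be quasi-plurisubharmonic with $e^{-\chi}\in L^1$. Put
\[
\cM_{\lambda',\chi}(u):=\operatorname{Ent}\bigl(\MA(u)\,|\,e^{-\chi}\omega_0^n\bigr)-\lambda'\Bigl(\mathsf E(u)-\int u\MA(u)\Bigr).
\]
If this functional is coercive, it has a minimizer in $\mathcal E^1$ solving $\MA(u)=e^{-\lambda'u-\chi}\omega_0^n$. Conversely, since $T\ge0$, the solution $\varphi$ minimizes $\cM_{\lambda,\psi}$ when $\lambda>0$. See \cite[\S2]{BBJ} and \cite{BBEGZ}.
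\item[(F3)] The quantity $P_v(u):=\mathsf E(u)-\mathsf E(v)-\int(u-v)\MA(u)$ is nonnegative and comparable to Aubin's functional $I(u,v)$. If $P_v(u_j)\to0$ and $\sup u_j=\sup v$, then $u_j\to v$ and $e^{-u_j}\to e^{-v}$ in every $L^q$, $q<\infty$ \cite[\S\S1--2]{BBEGZ}.
\end{enumerate}

\begin{proposition}\label{prop:approx}
For every $\varepsilon>0$ there is $\eta>0$ with the following property. If $\psi'\ge\psi$ is smooth and $\int(\psi'-\psi)\omega^n\le\eta$, then there are a K\"ahler form $\omega'=\omega_0+dd^c\varphi'$, a number $\lambda'$ and a smooth function $g$ with
\[
\omega'^n=e^{-\lambda'\varphi'-\psi'-g}\omega_0^n,\qquad
\|\varphi'-\varphi\|_\infty+|\lambda'-\lambda|+\|g\|_{C^4}\le\varepsilon .
\]
\end{proposition}

\begin{proof}
It suffices to take a sequence $\psi_j$ with bounds $\eta_j\downarrow0$ and to solve with errors tending to zero. By dominated convergence $e^{-\psi_j}\to e^{-\psi}$ in $L^{q_0}$. Since $\varphi$ is continuous, there are smooth K\"ahler potentials $v_j\to\varphi$ uniformly. By repeating terms we arrange that $\epsilon_j:=\sqrt{\eta_j}$ satisfies $\epsilon_j\|v_j\|_{C^4}\to0$.

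Let $\lambda\le0$. Yau's theorem solves $\MA(\hat\varphi_j)=c_je^{-\lambda v_j-\psi_j}\omega_0^n$ with $\sup\hat\varphi_j=\sup\varphi$. Here $c_j\to1$, and $\hat\varphi_j\to\varphi$ uniformly by (F1). This settles $\lambda=0$. For $\lambda<0$, solve $\MA(\varphi_j)=e^{-\lambda\varphi_j-\psi_j}\omega_0^n$ by the Aubin--Yau theorem. The maximum principle gives $\|\varphi_j-\hat\varphi_j\|_\infty\to0$.

Let $\lambda>0$, and put $\lambda_j=\lambda-\epsilon_j$ and $g_j=\epsilon_jv_j$. Up to an additive constant,
\[
\cM_{\lambda_j,\psi_j+g_j}(u)=\cM_{\lambda,\psi}(u)+\int(\psi_j-\psi)\MA(u)+\epsilon_jP_{v_j}(u).
\]
The first term is minimized by $\varphi$ and the second is nonnegative, so this functional is coercive. Let $\varphi_j$ be the minimizer given by (F2). Comparing it with $\varphi$ gives $P_{v_j}(\varphi_j)\le\epsilon_j+P_{v_j}(\varphi)$. Since $|P_{v_j}-P_\varphi|\le2\|v_j-\varphi\|_\infty$, we get $P_\varphi(\varphi_j)\to0$.

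By (F3) and the normalization $\int\MA(\varphi_j)=1$, we have $\sup\varphi_j\to\sup\varphi$, and the densities of $\MA(\varphi_j)$ converge to that of $\omega^n$ in $L^q$ for $q<q_0$. Now apply (F1).
\end{proof}

With $T':=\alpha+dd^c\psi'$, the metric $\omega'$ satisfies
\begin{equation}\label{eq:Ric}
\Ric(\omega')=\lambda\omega'+T'+(\lambda'-\lambda)(\omega'-\omega_0)+dd^cg .
\end{equation}

\begin{lemma}\label{lem:schwarz}
Suppose that $\varepsilon\le1$ and $T'\ge-B$, where $B=C_1\omega_0+dd^cb\ge0$ is smooth and $|b|\le C_1$. Then
\begin{equation}\label{eq:bounds}
C^{-1}\omega_0\le\omega'\le Ce^{-\psi'}\omega_0,\qquad \omega'^n\asymp e^{-\psi'}\omega_0^n\le e^{-\psi}\omega_0^n,
\end{equation}
with constants that depend on $\psi'$ only through $C_1$.
\end{lemma}

\begin{proof}
By \eqref{eq:CL} for the identity map and \eqref{eq:Ric},
\[
\Delta(\log\tr_{\omega'}\omega_0+b)\ge-C-C\tr_{\omega'}\omega_0 .
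\]
Also $\Delta\varphi'=n-\tr_{\omega'}\omega_0$. The maximum principle for $\log\tr_{\omega'}\omega_0+b-(C+1)\varphi'$ bounds $\tr_{\omega'}\omega_0$. The equation for $\omega'^n$ gives the other bounds.
\end{proof}

By \eqref{eq:bounds} and H\"older's inequality, forms that tend to zero in every $L^q(\omega_0)$ also tend to zero in $L^2(\omega')$.

\subsection{Absence of concentration}
The next lemma is a Chern--Levine--Nirenberg estimate. It takes the place of a local model for the metric.

\begin{lemma}\label{lem:mass}
Let $x:M\to X$ be a holomorphic map from a compact K\"ahler manifold $(M,\omega_M)$. Let $\omega_L=\omega_0+dd^c\varphi_L$ be K\"ahler forms with $\varphi_L$ uniformly bounded. Let $\Sigma_L\to\Sigma$ be closed positive currents of bidimension $(k,k)$ on $M$. Suppose that $\Sigma$ has no mass on a countable union $W$ of proper analytic subsets.

Then the measures $\fm_L=\Sigma_L\wedge x^*\omega_L^k$ have bounded mass, and their weak limits have no mass on $W$. If $g_L$ is negligible off $W$, then $\int g_L\,d\fm_L\to0$.
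\end{lemma}

\begin{proof}
The total masses are cohomological. Let $W'$ be one of the analytic sets, and let $\rho\le0$ be quasi-plurisubharmonic, smooth off $W'$, with logarithmic poles along $W'$. Put $\chi_a=\kappa(\rho/a)$, where $\kappa$ is smooth, convex, zero near $-\infty$, and $\kappa(0)=1$. Then $dd^c\chi_a\ge-C\omega_M/a$. So $dd^c\chi_a$ is a difference of closed semipositive forms whose classes are $O(1/a)$. By Stokes' theorem,
\[
\int(1-\chi_a)\,\Sigma_L\wedge(\omega_L^k-\omega_0^k)=-\sum_{i<k}\int\varphi_L\,dd^c\chi_a\wedge\Sigma_L\wedge\omega_L^i\wedge\omega_0^{k-1-i}=O(1/a).
\]
A weak limit $\fm$ therefore satisfies $\fm(W')\le\int(1-\chi_a)\Sigma\wedge\omega_0^k+C/a$, and this tends to zero as $a\to\infty$.

For the last assertion, pass to a subsequence with $\fm_L\to\fm$. The open sets on which eventually $g_L\le\eta$ cover a set of full $\fm$-measure. Finitely many of them carry all but $\eta$ of the mass of $\fm_L$ for large $L$.
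\end{proof}

\section{The polystability criterion}\label{sec:crit}

Apply Lemma~\ref{lem:reg} to $T$, obtaining $\psi_L$, $T_L$ and $B_L$. Then apply Proposition~\ref{prop:approx} to $\psi_L$, with $\varepsilon\to0$ as $L\to\infty$. We get K\"ahler forms $\omega_L=\omega_0+dd^c\varphi_L$ satisfying \eqref{eq:bounds}, with $\varphi_L\to\varphi$ uniformly and
\begin{equation}\label{eq:RicL}
\|\Ric(\omega_L)-\lambda\omega_L-T_L^+\|_{L^2(\omega_L)}\to0 .
\end{equation}
These are fixed in Sections~\ref{sec:crit}--\ref{sec:B}.

\begin{theorem}\label{thm:crit}
Let $p:E\to TX$ be surjective. Let $h_0$ and $h_L$ be smooth metrics on $E$ such that:
\begin{enumerate}
\item[(H1)] $h_L$ induces $\omega_L$ on $TX$, satisfies $C^{-1}h_0\le h_L\le Ce^{-\psi_L}h_0$, and converges weakly to a measurable metric $h$;
\item[(H2)] $\tr_{\omega_L}\Theta(h_L)=\kappa\Id+h_L^{-1}p^*(\Ric(\omega_L)-\lambda\omega_L)$ for a constant $\kappa$;
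\item[(H3)] every $h$-orthogonal holomorphic decomposition of $E$ splits $T$.
\end{enumerate}
Then $E$ is $T$-polystable, with $h$-orthogonal summands.
\end{theorem}

\begin{proof}
\emph{Semistability.}
Integrating the trace of (H2) gives $\mu(E)=\kappa/n$. Let $\cV$ be saturated of rank $k$, with $h_L$-orthogonal projection $\pi_L$. For a form $A$ write $\tr_\cV A=\sum A(pv_i)$, where the $v_i$ are an $h_L$-orthonormal basis of $\cV$. If $A\ge0$, then $\tr_\cV A\le\tr_{\omega_L}A$. By \eqref{eq:CW} and \eqref{eq:RicL},
\begin{equation}\label{eq:deg}
n\deg\cV=k\kappa+\int\tr_\cV T_L^+\,\omega_L^n-\frac1{2\pi}\int|\bar\partial\pi_L|^2\omega_L^n+o(1).
\end{equation}

Let $S\ge_\cV T$ be closed and positive, and let $\eta>0$. Apply Lemma~\ref{lem:mass} to $T_L+B_L\ge T_L^+$. After passing to a subsequence, we find a neighbourhood $O$ of $\Sing\cV$ with $\limsup\int_O\tr_{\omega_L}T_L^+\,\omega_L^n\le\eta$.

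For $x\notin O$, extend $v\in\cV_x$ to a local holomorphic section of $\cV$, with bounds uniform in $x$. Apply Lemma~\ref{lem:kernel} with $\tilde v=pv(y)$ to both $T$ and $S$. Since $\int m\,T(pv)\le\int m\,S(pv)$, formula \eqref{eq:Splus} and the Cauchy--Schwarz inequality give
\[
T_L^+(pv)\le(1+\eta)S_L^+(pv)+C_\eta\,(e_L^T+e_L^S)\,|v|_{h_0}^2\qquad\text{at }x .
\]
Sum over an $h_L$-orthonormal basis of $\cV_x$, whose vectors have bounded $h_0$-norm. The functions $e_L^T+e_L^S$ are bounded and tend to zero almost everywhere, so their integrals against $\omega_L^n$ tend to zero. Also $\int S_L^+\wedge\omega_L^{n-1}\to\deg S$ by Lemma~\ref{lem:reg}(i).

Hence the first integral in \eqref{eq:deg} has upper limit at most $n\deg S$. Taking the infimum over $S$, we obtain
\begin{equation}\label{eq:slope}
\mu(\cV)+\frac1{2\pi nk}\limsup_L\int|\bar\partial\pi_L|^2\omega_L^n\le\mu(E).
\end{equation}

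\emph{Equality.}
Suppose that $\mu(\cV)=\mu(E)$. Let $|\cdot|_0$ denote norms for $h_0$ and $\omega_0$. By (H1) and \eqref{eq:bounds},
\[
|\pi_L|_0^2\le Ce^{-\psi},\qquad |\bar\partial\pi_L|_0\,\omega_0^n\le Ce^{-\psi_L}|\bar\partial\pi_L|\,\omega_0^n\le C|\bar\partial\pi_L|\,\omega_L^n .
\]
So $\pi_L$ is bounded in $L^2$, and $\bar\partial\pi_L\to0$ in $L^1$ by \eqref{eq:slope}. By the Bochner--Martinelli formula, a subsequence converges almost everywhere to a holomorphic endomorphism $\pi$ on $X\setminus\Sing\cV$. It extends to $X$ by Hartogs' theorem.

The extension is idempotent, so its image is a subbundle. This subbundle agrees with $\cV$ generically, hence everywhere. On sets where $\pi_L\to\pi$ uniformly we may take weak limits in $h_L(\pi_L\cdot,\cdot)=h_L(\cdot,\pi_L\cdot)$. By Egorov's theorem, $\pi$ is $h$-self-adjoint almost everywhere. Thus $E=\cV\oplus\ker\pi$ is holomorphic and $h$-orthogonal.

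\emph{Polystability.}
Choose an $h$-orthogonal holomorphic decomposition $E=\bigoplus E_a$ with the largest number of non-zero summands. Write $T=\sum T_a$ as in (H3). Then $T_a\ge_{E_a}T$, so
\[
\sum\pardeg E_a\ge\deg E-\sum\deg T_a=\pardeg E .
\]
By semistability each $E_a$ has slope $\mu(E)$. A proper non-zero saturated subsheaf of $E_a$ with this slope would refine the decomposition, by the previous step.
\end{proof}

Condition (H3) will come from a de Rham splitting for metrics with integrable coefficients.

\begin{lemma}\label{lem:product}
Let $\tilde\omega_L$ be K\"ahler forms on an open subset of $\C^d$ whose potentials converge locally uniformly, and let $\tilde\omega$ be the limit current. Suppose that $C^{-1}\omega_{\rm euc}\le\tilde\omega_L\le G\,\omega_{\rm euc}$ with $G\in L^1_{\rm loc}$, and that $\det\tilde\omega_L\to e^{-\chi}$ in $L^1_{\rm loc}$ with $\chi\in L^1_{\rm loc}$.

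Then $\tilde\omega$ is locally a product along any $\tilde\omega$-orthogonal holomorphic decomposition of the tangent bundle. Moreover $dd^c\chi$ is block diagonal, with closed blocks.
\end{lemma}

\begin{proof}
The current $\tilde\omega$ has locally integrable coefficients. We claim that its pointwise determinant is $e^{-\chi}$. Concavity of $\det^{1/n}$, with $n$ replaced here by $d$, gives $\det\tilde\omega\ge e^{-\chi}$ in the weak limit. The Monge--Amp\`ere operator is continuous under uniform convergence, so the Monge--Amp\`ere measures of the mollifications of $\tilde\omega$ converge to the measure with density $e^{-\chi}$. Fatou's lemma gives the reverse inequality.

Let $V$ be a sum of some of the summands. Let $a,b$ be holomorphic sections of $V$, and $c$ a holomorphic section of $V^\perp$. As distributions,
\[
0=d\tilde\omega(a,b,\bar c)=-\tilde\omega([a,b],\bar c).
\]
So $V$ is integrable, and there are local coordinates in which the summands are coordinate blocks. Since $\tilde\omega$ is closed and block diagonal, each block depends only on its own variables. Thus $\chi=-\log\det\tilde\omega$ is a sum of functions of the separate blocks of variables.
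\end{proof}

\section{Proof of Theorem A}\label{sec:A}

Take $E=TX$, $h_L=\omega_L$ and $\kappa=\lambda$. Conditions (H1) and (H2) hold, with $h=\omega$. Lemma~\ref{lem:product} applies in charts, with $dd^c\chi=\lambda\omega+T$. Along an orthogonal holomorphic decomposition, $\omega$ is therefore a local product, and $T$ is block diagonal with closed positive blocks. This is (H3), and Theorem~\ref{thm:crit} applies. \qed

\section{Proof of Theorem B}\label{sec:B}

We realize Tian's metric \cite{Ti92} as the metric of a local K\"ahler cone. Put $a=\lambda/(n+1)$. Let $\Phi$ be a potential of $\omega_0$ on a chart $O$, and let $\Phi_L=\Phi+\varphi_L$. On $O\times\C$, with last coordinate $\zeta$, set
\[
\rho_L:=e^{a\Phi_L+\zeta+\bar\zeta},\qquad \tilde\omega_L:=a^{-1}dd^c\rho_L=\rho_Lh_L,\qquad
h_L=\omega_L+\frac1{2\pi a}|d\zeta+a\,\partial\Phi_L|^2 .
\]
Replacing $\Phi$ by $\Phi+F+\bar F$, with $F$ holomorphic, is compensated by $\zeta\mapsto\zeta-aF$. The vector fields invariant under translation in $\zeta$ therefore glue to an extension of $TX$ by $\cO_X$ with cocycle $a\,dF$. Its class is a non-zero multiple of $\Omega$, so it is $E$, and $h_L$ is a metric on it. Define $h_0$ in the same way from $\Phi$.

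Since $\det\tilde\omega_L$ is a constant multiple of $\rho_L^{n+1}\det\omega_L$, we have $\Ric(\tilde\omega_L)=\Ric(\omega_L)-\lambda\omega_L$. The curvature $\Theta(\tilde\omega_L)=\Theta(h_L)-a\,\omega_L\Id$ is pulled back from $O$, and on such forms $\tr_{\tilde\omega_L}=\rho_L^{-1}\tr_{\omega_L}$. Taking the trace gives (H2) with $\kappa=na$.

By \eqref{eq:bounds}, $\tr_{h_L}h_0\asymp1+|\partial\varphi_L|^2_{\omega_L}$ and $|\Delta\varphi_L|\le C$. Apply \eqref{eq:CL} to the identity $(E,h_L)\to(E,h_0)$, using (H2) and $T_L\ge-B_L$. This gives
\[
\Delta\bigl(\log\tr_{h_L}h_0+b_L+\varphi_L^2\bigr)\ge\pi^{-1}|\partial\varphi_L|_{\omega_L}^2-C .
\]
The maximum principle yields $|\partial\varphi_L|_{\omega_L}\le C$, and the bounds in (H1) follow. The $\rho_L$ converge locally uniformly, so the $h_L$ converge weakly.

Finally, Lemma~\ref{lem:product} applies locally to $\tilde\omega_L$, with $dd^c\chi$ the pullback of $T$. An $h$-orthogonal holomorphic decomposition of $E$ therefore splits this pullback into closed positive blocks. Each block is dominated by the pullback of $T$, so it annihilates $\partial_\zeta$. Being closed, it descends to $O$. The blocks are determined by $T$ and the decomposition, so they glue. This proves (H3), and Theorem~\ref{thm:crit} applies. \qed

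\section{Proof of Theorem C}\label{sec:C}

Let $E=\cO_X\oplus TX$, with $p$ the second projection. Evaluated on a vector $v$, the tautological Higgs field sends $(c,u)$ to $(0,cv)$. An invariant saturated subsheaf $\cV$ not contained in $TX$ contains $TX$ generically, so it equals $E$. If $0\neq\cV\subset TX$, Theorem~A gives
\[
\mu(\cV)\le\frac\lambda n<\frac\lambda{n+1}=\mu(E).
\]
This proves the theorem. \qed

\section{Proof of Theorem D}\label{sec:D}

We may assume that \eqref{eq:c2} is finite. It suffices to prove \eqref{eq:MY} with $N(\widehat R)$ in place of $N(R)$, for each conormal lift $\widehat R$.

We may also assume that $\widehat R$ has no mass over proper analytic subsets of $X$. Indeed, choose a countable union of such subsets over which $\widehat R$ has the largest mass. The part of $\widehat R$ over it is closed by the Skoda--El Mir theorem, and it projects to zero. By \eqref{eq:Nlower}, removing it does not increase $N(\widehat R)$.

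\subsection{The metrics}
Let $\theta_i$ be the $\omega_0$-harmonic form in the class of $D_i$, and write $[D_i]=\theta_i+dd^ct_i$ with $\sup t_i=0$. Closed positive currents of degree one form a compact set, so $\|\theta_i\|_{C^0}+\|t_i\|_{L^1}\le C\deg D_i$. Hence $\psi=\sum w_it_i+\psi_R$, where $\psi_R$ is a potential of $R$. Regularize $R$ by Lemma~\ref{lem:reg} and put
\[
\psi':=\psi_{R,L}+\sum_{1\le i\le\ell}w_if(t_i)\ \ge\ \psi .
\]
Fix $\varepsilon\in(0,1)$. Take $\ell$ so large that $\sum_{i>\ell}w_i\|\theta_i\|_{C^0}\le\varepsilon$ and that Proposition~\ref{prop:approx} applies to $\psi'$ for all large $L$. Let $\omega'$ be the resulting metric, and let $\Theta'$ be its curvature.

Put $S_0^+=R_L^+$, and $S_i^+=w_i\tau_i$ for $1\le i\le\ell$. By \eqref{eq:tau},
\begin{equation}\label{eq:Tprime}
T'-\sum_{i=0}^\ell S_i^+=(R_L-R_L^+)+\sum_{1\le i\le\ell}w_i(1-f'(t_i))\theta_i+\sum_{i>\ell}w_i\theta_i\ \ge\ -B_L-C\omega_0 .
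\end{equation}
So \eqref{eq:bounds} holds with constants independent of $\varepsilon$ and $\ell$. By \eqref{eq:Ric}, with such a constant,
\begin{equation}\label{eq:err}
\limsup_L\Bigl\|\Ric(\omega')-\lambda\omega'-\sum S_i^+\Bigr\|_{L^2(\omega')}\le C\varepsilon .
\end{equation}

\subsection{The curvature carried by the current}
To each $i\in\{0,\dots,\ell\}$ we attach the following data, omitting the index:
\begin{itemize}
\item a compact K\"ahler manifold $(M,\omega_M)$, a map $x:M\to X$ and a divisor $Z=\{s=0\}$;
\item a closed positive current $\Gamma$ of bidimension $(n,n)$ on $M$, and a weight $w$;
\item a Hermitian line bundle $\cN$ on $M$, with curvature $\theta_\cN$, and a smooth bundle map $\xi:x^*TX\to\cN$.
\end{itemize}

For $i\ge1$, take $M=X$, $Z=D_i$, $\Gamma=w=w_i$, $\cN=\cO(D_i)$ and $\xi=\nabla s$.

For $i=0$, take the fibre product $M=Y\times_XP$ over the map $y$, with its submersion $\hat y:M\to P$. Pull back $Z$ from $Y$ and $\cN$ from $P$. Put $\Gamma=\gamma^{n-1}\wedge\hat y^*\widehat R$ and $w=0$. Along $Z$ we have $x=y$, and hence the quotient map $x^*TX\to\cN$. Extend it holomorphically in charts, and patch by a partition of unity to obtain $\xi$.

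In both cases $S_i^+=x_*(\tau\wedge\Gamma)$, and
\begin{equation}\label{eq:dbarxi}
\bar\partial\xi=\beta s\qquad\text{with $\beta$ smooth.}
\end{equation}
For $i\ge1$ the form $\beta$ comes from the curvature of $\cO(D_i)$. For $i=0$ it exists because two holomorphic extensions differ by a multiple of $s$.

Fix $\Lambda\ge1$. On $x^*TX$ define
\[
J(v):=|\xi v|^2+\Lambda|s|^2|v|^2_{\omega_0},\qquad U:=\log\tr_{\omega'}J,\qquad \Pi:=e^{-U}\omega'^{-1}J .
\]
Where $J\ne0$, the endomorphism $\Pi$ is semipositive of trace one. Set
\[
\bS_i:=x_*(\Pi\,\tau\wedge\Gamma),\qquad \bS:=\sum_{i=0}^\ell\bS_i .
\]
These are smooth $(1,1)$-forms on $X$ with values in $\operatorname{End}TX$. We have $\bS_i=S_i^+\otimes\Pi$ for $i\ge1$. The conormal condition \eqref{eq:conormal} gives
\begin{equation}\label{eq:S0}
\bS_0(x)=\int_PQ_{x,y}(A_H)\otimes\Pi(x,y,H)\,d\widehat\sigma(y,H),
\end{equation}
where $A_H$ is the semipositive form with kernel $H$ and trace $n$. Since $\tr(\Pi_1\Pi_2)\ge0$ for semipositive endomorphisms, it follows that
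\begin{equation}\label{eq:SS}
\tr(\bS\wedge\bS)\wedge\omega'^{n-2}\ge0 .
\end{equation}
Until Section~\ref{ss:end}, constants may depend on $\ell$ and $\Lambda$.

\begin{lemma}\label{lem:trace}
As $L\to\infty$, $\tr_{\omega'}\bS-\omega'^{-1}\sum S_i^+\to0$ in $L^2(\omega')$. In $\omega'$-unitary frames, $\sum_{j,k}(\bS_{j\bar jk\bar k}-\bS_{j\bar kk\bar j})\to0$ in $L^1(\omega')$.
\end{lemma}

\begin{proof}
Identify forms with endomorphisms by $\omega'$. Suppose that $0\le Q\le aJ$ and that the trace of $J$ on some hyperplane is at most $b$. Then $\Pi$ has an eigenvalue at least $1-b/\tr J$. Hence
\begin{gather*}
0\le\tr Q-\tr(Q\Pi)\le a\,(\tr J)(1-\tr\Pi^2)\le2ab,\\
|Q-(\tr Q)\Pi|^2\le2\,(\tr Q)\bigl(\tr Q-\tr(Q\Pi)\bigr)\le4ab\tr Q .
\end{gather*}
Using a hyperplane in $\ker\xi$ and \eqref{eq:bounds}, we can take $b=C|s|^2$. For $i\ge1$ and $Q=S_i^+$ we can take $a=Cf''|s|^{-2}$. For $Q=Q_{x,y}(A_H)$, Lemma~\ref{lem:kernel} allows $a=Cf''r^{-2n}$.

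Put $g_0=e_L^R$, and $g_i=1/L$ for $i\ge1$. By \eqref{eq:S0} and the Cauchy--Schwarz inequality,
\[
|\tr_{\omega'}\bS_i-\omega'^{-1}S_i^+|^2\le Cg_i\tr_{\omega'}S_i^+ ,
\]
and the two contractions of $\bS_i$ differ by at most $Cg_i$. We have $\int g_i\,\omega'^n\to0$ by dominated convergence.

It remains to show that $\int g_i\,S_i^+\wedge\omega'^{n-1}\to0$. For $i\ge1$ the mass of $S_i^+\wedge\omega'^{n-1}$ is bounded. For $i=0$, apply Lemma~\ref{lem:mass} to $R_L+B_L\ge R_L^+$ and $W=\{\nu(R,\cdot)>0\}$. By Siu's theorem, $W$ is a countable union of analytic sets of codimension at least two.
\end{proof}

\subsection{The mixed term}
Fix $i$. The next lemma bounds the curvature in the conormal direction without any estimate on derivatives of $\omega'$.

\begin{lemma}\label{lem:G}
Let $\vartheta^2:=\Lambda|s|^2e^{-U}\tr_{\omega'}\omega_0\le1$. Where $J\neq0$,
\[
\tr(\Pi\,\Theta')\le dd^cU+\theta_\cN+(C_0\Lambda^{-1}+C\vartheta)\,\omega_M,
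\]
with $C_0$ independent of $\Lambda$.
\end{lemma}

\begin{proof}
The form $\beta$ in \eqref{eq:dbarxi} is $\bar\partial$-closed. Give $\cG=\cN\oplus(x^*TX\otimes\cO(Z))$ the holomorphic structure $\bar\partial(e,v)=(\bar\partial e-\beta v,\bar\partial v)$ and the metric $|e|^2+\Lambda|v|_{\omega_0}^2$. The $\cN$-block of $\Theta_\cG$ is $\theta_\cN+O(\Lambda^{-1})$.

The map $j(v)=(\xi v,sv)$ from $(x^*TX,\omega')$ to $\cG$ is holomorphic, with $|j|^2=e^U$ and $j^*j=e^U\Pi$. The semipositive endomorphism $jj^*/|j|^2$ has trace one, and trace $\vartheta^2$ on $\cN^\perp$. It is therefore within $O(\vartheta)$ of the projection onto $\cN$. Now apply \eqref{eq:CL}.
\end{proof}

Let $W$ be the union of $\{\nu(R,\cdot)>0\}$, the $D_k$ with $1\le k\le\ell$ and $k\ne i$, and $\Sing D_i$ if $i\ge1$. Let $\mathbf 1_L$ be the indicator function of $\{-2L\le t\le-L\}\subset M$.

\begin{lemma}\label{lem:u}
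Put $u:=U-wf(t)$. Then $\mathbf 1_L|u|/L$ and $\mathbf 1_L\vartheta$ are negligible off $x^{-1}(W)$.
\end{lemma}

\begin{proof}
We first show that $u\le C$. For $i=0$ this follows from \eqref{eq:bounds}. Let $i\ge1$. The proof of Lemma~\ref{lem:trace} shows that $\tr(\Pi S_i^+)\ge\tr S_i^+-C$. The trace of Lemma~\ref{lem:G}, with \eqref{eq:Ric} and \eqref{eq:Tprime}, then gives $\Delta(U+b_L)\ge\tr_{\omega'}S_i^+-C$. By \eqref{eq:tau}, $\Delta(u+b_L)\ge-C$.

Let $\kappa$ solve $\kappa''=e^{t-wf(t)}$ with $\kappa(-\infty)=\kappa'(-\infty)=0$. Since $\kappa''\le e^{(1-w)t}$ and $w<1$, both $\kappa$ and $\kappa'$ are uniformly bounded for $t\le0$. Near $Z$ the function $\kappa(t)$ is a multiple of $|s|^2$, so it is smooth. Moreover
\[
\Delta\kappa(t)=\tfrac1{2\pi}e^{-wf}|\xi|^2_{\omega'}-\kappa'\tr_{\omega'}\theta\ge\tfrac1{2\pi}e^u-C .
\]
The function $u+b_L+\kappa(t)$ tends to $-\infty$ where $J$ vanishes. At its maximum we get $e^u\le C$. Hence $u\le C$ everywhere.

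In the other direction, \eqref{eq:bounds} gives $U\ge\psi'+\log\tr_{\omega_0}J-C$, that is,
\[
u\ge\psi_{R,L}+\sum_{1\le k\le\ell,\ k\ne i}w_kf(t_k)+\log\tr_{\omega_0}J-C .
\]
We have $f(t_k)\ge\max(t_k,-2L)$. The function $\tr_{\omega_0}J$ is at least $e^t$, and is positive off $x^{-1}(W)$. With Lemma~\ref{lem:reg}(iii), this proves the first assertion. The second follows because $\vartheta\le1$ and $\vartheta^2\le Ce^{t-wf(t)-u}\le Ce^{-(1-w)L+|u|}$ for $t\le-L$.
\end{proof}

\begin{proposition}\label{prop:mixed}
Put $N_0=N(\widehat R)$, and $N_i=(w_i-w_i^2/2)\,D_i^2\cdot\Omega^{n-2}$ for $i\ge1$. Then
\[
\limsup_{\Lambda\to\infty}\,\limsup_{L\to\infty}\int_X\tr(\Theta'\wedge\bS_i)\wedge\omega'^{n-2}\le N_i .
\]
\end{proposition}

\begin{proof}
Write $\Gamma'=\Gamma\wedge x^*\omega'^{n-2}$. The integral equals $\int_M\tr(\Pi\,\Theta')\wedge\tau\wedge\Gamma'$. We insert Lemma~\ref{lem:G}, with $U=wf(t)+u$.

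\emph{The errors.}
Choose a smooth convex $\tilde f_1$ that is constant on $(-\infty,-3]$, equals $t$ on $[-\frac12,\infty)$, and has $\tilde f_1''>0$ on $[-2,-1]$. Put $\tilde f(t)=L\tilde f_1(t/L)$ and $\Sigma_L=dd^c\tilde f(t)+\theta+C_1\omega_M$. For $C_1$ large, $\Sigma_L\ge\tilde f''dt\wedge d^ct+\omega_M$. By \eqref{eq:tau},
\[
dd^c\tau=(f'''dt\wedge d^ct-f''\theta)\wedge\theta .
\]
The measures $\fm_L:=\Sigma_L\wedge\omega_M\wedge\Gamma'$ therefore satisfy
\[
\tau\wedge\omega_M\wedge\Gamma'\le C\mathbf 1_L\fm_L,\qquad |dd^c\tau\wedge\Gamma'|\le CL^{-1}\mathbf 1_L\fm_L .
\]
These constants and the mass of $\fm_L$ do not depend on $\Lambda$.

The currents $\Sigma_L\wedge\omega_M\wedge\Gamma$ converge to $([Z]+C_1\omega_M)\wedge\omega_M\wedge\Gamma$. We claim that $\Gamma$ has no mass on $Z\cup x^{-1}(W)$, and that $[Z]\wedge\Gamma$ has none on $x^{-1}(W)$. This is clear for $i\ge1$. For $i=0$, the set $Z\cup x^{-1}(W)$ meets each fibre of $\hat y$ in a null set. Further, $[Z]\wedge\hat y^*\widehat R$ is the pullback of $\widehat R$ by the submersion $Z\to P$, and $\widehat R$ has no mass over $W$. This proves the claim.

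Lemmas~\ref{lem:mass} and~\ref{lem:u} now give
\[
\int\vartheta\,\omega_M\wedge\tau\wedge\Gamma'\to0,\qquad
\int dd^cu\wedge\tau\wedge\Gamma'=\int u\,dd^c\tau\wedge\Gamma'\to0 .
\]
The term with $C_0\Lambda^{-1}$ contributes $O(\Lambda^{-1})$.

\emph{The main term.}
Since $\tau\wedge\tau=0$, what remains is $\int(\theta_\cN-wf'\theta)\wedge\tau\wedge\Gamma'$. If $F'=f'^2$, then
\[
\tau=dd^cf(t)+f'\theta,\qquad 2f'\tau=dd^cF(t)+f'^2\theta ,
\]
and $f(t)$ and $F(t)$ are smooth on $M$. The exact terms integrate to zero. The function $1-f'$ is negligible off $Z$, so Lemma~\ref{lem:mass} for the fixed current $\omega_M^2\wedge\Gamma$ lets us replace $f'$ by $1$ in the limit. The limit is the cohomological quantity
\[
\int_M\Bigl(\theta_\cN-\frac w2\,\theta\Bigr)\wedge\theta\wedge\Gamma\wedge x^*\omega_0^{n-2}.
\]
For $i\ge1$ this is $N_i$. For $i=0$, replace $\theta$ by $[Z]$ and integrate $\gamma^{n-1}$ over the fibres of $Z\to P$. The result is $N(\widehat R)$.
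\end{proof}

\subsection{End of the proof}\label{ss:end}
In $\omega'$-unitary frames let $\Theta^c_{j\bar kl\bar m}=\frac\lambda{n+1}(\delta_{jk}\delta_{lm}+\delta_{jm}\delta_{lk})$. Then $\tr_{\omega'}\Theta^c=\lambda\Id$ and $|\Theta^c|^2=2n\lambda^2/(n+1)$. Put
\[
\mathbf F:=\Theta'-\bS,\qquad \mathbf W:=\mathbf F-\Theta^c .
\]
By \eqref{eq:err} and Lemma~\ref{lem:trace}, $\limsup_L\|\tr_{\omega'}\mathbf W\|_{L^2}\le C\varepsilon$. Here and below $C$ is independent of $\varepsilon$, $\ell$ and $\Lambda$. The two scalar contractions of $\Theta'-\Theta^c$ agree by the K\"ahler symmetries. So Lemma~\ref{lem:trace} also gives $\limsup_L\|\langle\mathbf W,\Theta^c\rangle\|_{L^1}\le C\varepsilon$.

Integrate the pointwise identity
\[
n(n-1)\tr(\mathbf F\wedge\mathbf F)\wedge\omega'^{n-2}=\bigl(|\tr_{\omega'}\mathbf F|^2-|\mathbf F|^2\bigr)\omega'^n .
\]
For large $L$ we obtain
\[
\int\tr(\mathbf F\wedge\mathbf F)\wedge\omega'^{n-2}\le\frac{\lambda^2}{n+1}-\frac1{n(n-1)}\int|\mathbf W|^2\omega'^n+C\varepsilon .
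\]
By \eqref{eq:SS}, the left side is at least
\[
2\ch_2(X)\cdot\Omega^{n-2}-2\int\tr(\Theta'\wedge\bS)\wedge\omega'^{n-2}.
\]
Let $X'\subset X\setminus\supp T$ be compact. For large $L$ we have $\bS=0$ on $X'$, so $\mathbf W=\Theta^\circ(\omega')$ there. The metric $\omega'$ does not depend on $\Lambda$. Proposition~\ref{prop:mixed} therefore yields
\begin{equation}\label{eq:final}
\frac{1}{n(n-1)}\limsup_L\int_{X'}|\Theta^\circ(\omega')|^2\omega'^n\le\frac{\lambda^2}{n+1}-2\ch_2(X)\cdot\Omega^{n-2}+2\sum_{i=0}^\ell N_i+C\varepsilon .
\end{equation}

Now let $\varepsilon\to0$, let $\ell$ exhaust the components, and take $L$ large at each step. Near $X'$ we have $\psi'=\psi_{R,L}+\sum_{i\le\ell}w_it_i$. This is uniformly bounded in $C^4$, by Lemma~\ref{lem:reg}(i) and elliptic regularity. By \eqref{eq:bounds} and the Evans--Krylov and Schauder estimates, $\varphi'\to\varphi$ in $C^4$ near $X'$. So the integral in \eqref{eq:final} tends to the same integral for $\omega$.

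Since $c_1(X,T)=\lambda\Omega$, the right side of \eqref{eq:final} tends to $1/(n+1)$ times the left side of \eqref{eq:MY}, with $N(\widehat R)$ in place of $N(R)$. Exhausting $X\setminus\supp T$ by compact sets completes the proof. \qed

\section{Examples}\label{sec:ex}

In this section we drop the normalization $\Omega^n=1$.

\begin{example}[Sharpness]
On $\mathbb P^1\times\mathbb P^1$, let $T$ be the sum of the pullbacks of two atomless measures of mass $2$, one from each factor. A product current solves \eqref{eq:KE} with $\lambda=0$. Lifting the fibres gives $N(T)\le0$, so equality holds in \eqref{eq:MY}.

On $\mathbb P^2$, let $T$ be $d$ times the unitary average of all lines, with $0<d<3$. The Fubini--Study metric solves \eqref{eq:KE}, and the natural lift has $N(\widehat T)=d$. With this lift the left side of \eqref{eq:MY} is $(3-d)^2-9+6N(\widehat T)=d^2$. Letting $d\to0$ shows that $N(R)$ cannot be replaced by $cN(R)$ with $0\le c<1$.
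\end{example}

\begin{example}[Diffuse currents on surfaces]
Let $X$ be a surface with $K_X$ ample. Let $R$ have zero Lelong numbers and $N(R)<\infty$, and put $\chi(R):=-K_X\cdot R-N(R)$. For a smooth curve this formula gives the Euler number.

The class of $R$ is nef \cite{De92}. So \eqref{eq:KE} is solvable with $\lambda=-1$ and $T=aR$, for every $a\ge0$ \cite{GZ}. Theorem~D gives
\[
3c_2(X)-K_X^2-a\bigl(3\chi(R)+2K_X\cdot R\bigr)+\tfrac12a^2R^2\ge0 .
\]
Optimizing in $a$, we obtain
\[
3\chi(R)+2K_X\cdot R\le\sqrt{2\bigl(3c_2(X)-K_X^2\bigr)R^2}.
\]
This is an analogue for currents of Miyaoka's inequality for curves \cite{Mi}.
\end{example}

\begin{example}[Negative weights]
Let $w<0$. Choose an even integer $d$ with $a:=|w|d\ge1$, and an even integer $k$ with $a<k\le2a$. Let $B$ be a hyperelliptic curve with $\deg K_B=k$. Let $X=B\times B$, and let $F$ be the sum of the two fibre classes. Pulling back a general curve from $\mathbb P^1\times\mathbb P^1$ gives a smooth curve $D$ of class $dF$.

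The class $K_X+wD=(k-a)F$ is ample, so \eqref{eq:KE} has a bounded solution with $\lambda=-1$ and $T=w[D]$ \cite{GZ}. However,
\[
3c_2(X,T)-c_1(X,T)^2=k^2-2ka-6ad-2a^2<0 .
\]
With weight $w$ on the normal quotient along $D$, the tangent bundle of either factor has parabolic degree $\frac12\deg TX+|w|\deg D$. This exceeds the parabolic slope $\frac12(\deg TX+|w|\deg D)$ of $TX$. So neither Theorem~A nor Theorem~D extends to bounded solutions with a negative weight.
\end{example}

\end{document}
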